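\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\B}{\mathcal{B}}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{exa}[theo]{Example}

\begin{document}
\title[Generation of pointed Hopf algebras]{Generation of pointed Hopf algebras over non-abelian groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether a finite-dimensional pointed Hopf algebra $H$ in characteristic $p$ is generated by group-like and skew primitive elements when $p$ does not divide $\dim H/|G(H)|$. We prove this for all groups in characteristic two. In odd characteristic we prove it whenever $\dim H/|G(H)|$ is not divisible by four, and in every dimension for a class of groups containing the nilpotent groups and the groups of odd order. For the remaining groups we reduce the problem to a single kind of relation in Nichols algebras of simple modules.
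\end{abstract}

\section{Introduction}

In \cite[Conjecture 5.7]{AS} Andruskiewitsch and Schneider conjecture that every finite-dimensional pointed Hopf algebra $H$ in characteristic zero is generated by its group-like and skew primitive elements. Angiono \cite{An} proves this when $G=G(H)$ is abelian. Andruskiewitsch, Heckenberger and Vendramin \cite{AHV} prove it in odd dimension, and Angiono, Lentner and Sanmarco \cite{ALS} treat several families over non-abelian groups. By duality, the conjecture says that a finite-dimensional pre-Nichols algebra $R$ of a Yetter--Drinfeld module $V$ over $G$ is the Nichols algebra $\B(V)$.

In characteristic $p$ this fails. If the braiding of $kx$ is a primitive $N$-th root of unity with $N>1$, then $k[x]/(x^{Np})$ is a pre-Nichols algebra, while $\B(kx)=k[x]/(x^N)$. In \cite{X} Xiong asks whether $R=\B(V)$ as soon as $p$ does not divide $\dim R$. For groups of odd order he obtains a positive answer outside a finite set of primes depending on $G$. For other groups he also needs hypotheses on $V$, and for abelian groups of even order his set of primes depends on $\dim V$.

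In this paper, we work with an arbitrary finite group and exclude no further prime. We answer Xiong's question positively in characteristic two, and in any characteristic if $4$ does not divide $\dim R$. We also answer it, with no condition on the power of two in $\dim R$, for two classes of groups. The first consists of the groups with a nilpotent normal $2$-complement, such as nilpotent and dihedral groups. The second contains all groups of odd order and all subgroups of $PGL_2(q)$. We allow $p$ to divide $|G|$.

These results come from one reduction theorem. After a degeneration, $V$ is a direct sum of simple modules, and we call their number the rank.

In rank one we show that a lowest relation of $\B(V)$ which fails in $R$ must be what we call an odd relation. It braids trivially with $V$ and has braiding $-1$ with itself. This extends an argument of \cite{X} for simple modules of dimension greater than four.

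In rank two we show that the relations of Serre type hold in $R$. A relation which fails provides a third simple module of primitive elements. We rule this out for each of the four non-abelian families in the classification of Heckenberger and Vendramin \cite{HV1,HV2}, and for abelian groups by passing to characteristic zero.

In arbitrary rank we apply the reflections of the Weyl groupoid to $R$ itself, an idea which for diagonal braidings goes back to \cite{An}. Once the Serre relations hold, the reflections determine the top degree of $R$ in terms of $V$ alone. This forces $R=\B(V)$, and no presentation of $\B(V)$ is needed.

We do not answer the question for all groups in odd characteristic. What remains is to exclude odd relations. We know of no example which has one.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $G$ is a finite group, and $\YD_G$ is the category of finite-dimensional Yetter--Drinfeld modules over $kG$. Our general references are \cite{AS,HS2}. The braiding is $c(x\otimes y)=gy\otimes x$ for $x\in X_g$, and $\supp X=\{g\in G\mid X_g\neq0\}$. The {\em twist} of $X$ is the automorphism $\Theta$ with $\Theta(x)=gx$ for $x\in X_g$. If $X$ is simple, then $\supp X$ is a conjugacy class and $\Theta$ is a scalar $\theta_X$.

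\begin{defi}
A {\rm pre-Nichols algebra} of $V\in\YD_G$ is a connected graded Hopf algebra $R$ in $\YD_G$ generated by $R(1)=V$. We call $R$ {\rm non-modular} if it is finite-dimensional and $p\nmid\dim R$. We call $R$ {\rm reduced of rank} $l$ if $\supp V$ generates $G$, $V=V_1\oplus\cdots\oplus V_l$ with all $V_i$ simple, and $R$ is an $\N^l$-graded Hopf algebra with $V_i$ in the degree of the $i$-th unit vector.
\end{defi}

There is a canonical surjection $\pi:R\to\B(V)$. The kernel of $\pi$ in the least degree in which it is non-zero lies in the space $P(R)$ of primitive elements. If $R$ is finite-dimensional, it satisfies Poincar\'e duality \cite[Proposition 3.2.2]{AG}. Thus its top component is one-dimensional and lies in every non-zero ideal. In particular, $\pi$ is bijective if $R$ and $\B(V)$ have the same top degree.

The next two lemmas are essentially in \cite[Section 2]{X}. We need the first for subgroups and the second for several simple summands.

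\begin{lemma}\label{div}
Let $R$ be a finite-dimensional pre-Nichols algebra and $L\le G$. Let $W\subset P(R)$ be an $L$-stable $G$-graded subspace with support in $L$, and let $U$ be the subalgebra generated by $W$. Then $\dim\B(W)$ divides $\dim U$, and $\dim U$ divides $\dim R$. If $R$ is non-modular and $Y\subset P(R)$ is a simple submodule, then $\theta_Y\neq1$.
\end{lemma}
\begin{proof}
The algebra $U$ is a left coideal subalgebra of $R\#kG$, so $R\#kG$ is free over $U$ by \cite[Theorem 6.1]{Sk}. Hence $R$ is projective over the local algebra $U$, and therefore free.

Filter $U$ by the powers of $k+W$. Then $\gr U$ is a pre-Nichols algebra of $W$ over $L$. The Nichols--Zoeller theorem \cite{NZ}, applied to the duals of the bosonizations, shows that $\dim\B(W)$ divides $\dim U$.

For the last statement take $W=ky$ with $0\ne y\in Y_g$, and $L=\langle g\rangle$. The dimension of $\B(ky)$ is $p$ if $\theta_Y=1$, and is the order of $\theta_Y$ otherwise.
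\end{proof}

\begin{lemma}\label{twist}
Let $R$ be reduced and let $Y\subset P(R)$ be a simple submodule of degree $(n_1,\dots,n_l)$. Then $\theta_Y=\theta_{V_1}^{n_1}\cdots\theta_{V_l}^{n_l}$.
\end{lemma}
\begin{proof}
For the multiplication $m$ and the antipode $S$ we have $S^2m=mc^2(S^2\otimes S^2)$ and $\Theta m=mc^2(\Theta\otimes\Theta)$. So $\Theta S^{-2}$ is an algebra automorphism. As $S^2=\id$ on $P(R)$, this automorphism acts as $\theta_{V_i}$ on $V_i$ and as $\theta_Y$ on $Y$.
\end{proof}

The following degeneration allows us to consider only reduced algebras.

\begin{lemma}\label{red}
Let $R\neq\B(V)$ be a finite-dimensional pre-Nichols algebra of $V$. Over the subgroup generated by $\supp V$ there is a reduced pre-Nichols algebra of dimension $\dim R$ which is not a Nichols algebra.
\end{lemma}
\begin{proof}
Restrict to this subgroup and choose a composition series $F_1\subset\cdots\subset F_l=V$. Order $\N^l$ totally and compatibly with addition, so that the unit vectors satisfy $\alpha_1<\cdots<\alpha_l$. In each degree $n$ let the filtration term of index $\gamma$ be spanned by the products $F_{i_1}\cdots F_{i_n}$ with $\alpha_{i_1}+\cdots+\alpha_{i_n}\le\gamma$. The $F_i$ are Yetter--Drinfeld submodules, so this gives Hopf filtrations of $R$ and $\B(V)$. Both $\gr R$ and $\gr\B(V)$ are reduced pre-Nichols algebras of $\gr V$. Finally
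\[\dim\B(\gr V)\le\dim\gr\B(V)=\dim\B(V)<\dim\gr R.\qedhere\]
\end{proof}

We say that $X$ {\em centralizes} $Y$ if $c^2=\id$ on $X\otimes Y$. This property is symmetric and passes to tensor powers, duals and subquotients. It implies that $\supp X$ commutes elementwise with $\supp Y$, and that $\B(X\oplus Y)\cong\B(X)\otimes\B(Y)$ as vector spaces \cite{G}.

For primitive $x$ and $y$ the reduced coproduct of $(\ad x)y$ is $(\id-c^2)(x\otimes y)$. Hence, for submodules $X,Y\subset P(R)$, the equation $(\ad X)Y=0$ implies that $X$ centralizes $Y$. The converse holds in a Nichols algebra.

\begin{lemma}\label{cent}
Let $R$ be reduced and let $Y\subset R$ be a simple submodule which centralizes $V$. Then $\dim Y=1$, $\supp Y$ is central and $\theta_Y^2=1$.
\end{lemma}
\begin{proof}
For $v\in V_a$ and $y\in Y_b$ we have $c^2(v\otimes y)=aba^{-1}v\otimes ay$. So every $a\in\supp V$ preserves $ky$, and $Y=ky$ for any homogeneous $y\neq0$. Since $Y$ centralizes all tensor powers of $V$, it centralizes itself.
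\end{proof}

We now state the classification results that we use. Both hold in every characteristic. From the first we list only the properties needed below, and only for the cases that are non-modular.

\begin{theo}\cite[Theorem 2.1, Section 1, Table 1]{HV1}\label{two}
Let $G$ be non-abelian. Let $M,N\in\YD_G$ be simple modules whose supports generate $G$ and which do not centralize each other. Suppose that $\B(M\oplus N)$ is non-modular. Up to interchanging $M$ and $N$, one of the following holds.
\begin{itemize}
\item[$(\Gamma_2)$] The group $G$ is nilpotent and $\dim M=\dim N=2$. We have $\theta_M=\theta_N=-1$, and $\B(M)$ and $\B(N)$ have top degree $2$.
\item[$(\Gamma_4)$] The group $G$ is nilpotent, $\dim M=4$ and $\dim N=2$.
\item[$(\Gamma_3)$] We have $p\ge5$ and $G/Z(G)\cong S_3$. The set $\supp M$ maps bijectively onto the transpositions, and $M$ has a basis of elements $x_a\in M_a$ with $ax_b=-x_{aba^{-1}}$ for $a,b\in\supp M$. The set $\supp N$ maps into $A_3$, and $\dim N\le2$. If $\dim N=1$, then $c^2$ acts on $M\otimes N$ by a primitive sixth root of unity.
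\item[$(T)$] We have $p\ge5$, $\dim M=4$, $\theta_M=-1$ and $\dim N=1$, and $\theta_N$ is a primitive sixth root of unity.
\end{itemize}
\end{theo}

In case $(\Gamma_3)$ the algebra $\B(M)$ is the $12$-dimensional Fomin--Kirillov algebra. It is quadratic and has top degree $4$; see \cite{GHV}. In all four cases $\dim N\le2$. Note that the elements of a conjugacy class of size at most two commute with each other.

\begin{theo}\cite[Theorem 2.5]{HV2}\label{three}
Let $G$ be non-abelian and let $W_1,W_2,W_3\in\YD_G$ be simple modules whose supports generate $G$, with $\dim\B(W_1\oplus W_2\oplus W_3)<\infty$. Join two of them if they do not centralize each other, and suppose that this graph is connected. Then the graph is a path and all $W_i$ have dimension at most $3$. If one of them has dimension $3$, it is an end of the path, and the other end has dimension $1$.
\end{theo}

The possible skeletons here are those denoted $\alpha_3,\beta_3,\beta_3',\beta_3''$ and $\gamma_3$ in \cite{HV2}.

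For abelian groups we use a result in characteristic zero. If $W$ has a basis $x_i$, where $x_i$ has degree $g_i$ and character $\chi_i$, we put $q_{ij}=\chi_j(g_i)$. For $i\ne j$ let $m_{ij}$ be maximal with $(\ad x_i)^{m_{ij}}x_j\neq0$ in $\B(W)$. When $q_{ii}\ne1$ we have, in any characteristic,
\begin{equation}\label{m}
m_{ij}=\min\{m\ge0\mid q_{ii}^{m+1}=1\text{ or }q_{ii}^mq_{ij}q_{ji}=1\}.
\end{equation}

\begin{theo}\cite[Proposition 3.1]{AGI}, \cite[Proposition 6.2]{AKM}\label{zero}
Let $W$ be a complex Yetter--Drinfeld module over a finite abelian group with $\dim\B(W)<\infty$. If $i\neq j$ and $q_{ii}^{m_{ij}+1}\neq1$, then
\[(g_i^{m_{ij}+1}g_j,\ \chi_i^{m_{ij}+1}\chi_j)\neq(g_t,\chi_t)\quad\text{for all }t.\]
\end{theo}

Finally we recall reflections. Let $V=V_1\oplus\cdots\oplus V_l$ with simple summands and $\dim\B(V)<\infty$, and fix $i$. For $j\ne i$ let $V_j'$ be the last non-zero module among the $(\ad V_i)^mV_j\subset\B(V)$. It is simple by \cite{AHS}. Put $V_i'=V_i^*$ and $V'=\bigoplus_jV_j'$. Let $K_0\subset\B(V)$ be the algebra of right coinvariants of the projection onto $\B(V_i)$, and let
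\[Z_0=\bigoplus_{j\neq i}(\ad\B(V_i))V_j\subset K_0.\]

\begin{theo}\cite[Theorems 7.1 and 8.9]{HS1}\label{omega}
There is a braided monoidal isomorphism $\Omega$ from Yetter--Drinfeld modules over $\B(V_i)\#kG$ to those over $\B(V_i^*)\#kG$ which does not change the underlying objects over $G$. The $\B(V_i^*)$-module $\Omega(Z_0)$ is generated by the $V_j'$ with $j\neq i$, and $\Omega(K_0)\#\B(V_i^*)\cong\B(V')$.
\end{theo}

This theorem does not require $G$ to be finite. Applying it to $G\times\Z^l$, with $\Z^l$ acting trivially, we see that it respects $\Z^l$-gradings, where $\deg V_i^*=-\deg V_i$.

\section{Pre-Nichols algebras of rank one and two}

In this section we determine which relations of $\B(V)$ can fail in rank one, and prove that the Serre relations hold in rank two. Throughout this section $R$ is a non-modular reduced pre-Nichols algebra of $V$.

\begin{defi}[odd relation]\label{odd}
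Suppose that $R$ has rank one and $G$ is non-abelian. An {\rm odd relation} of $R$ is a non-zero primitive element $r\in\ker\pi$, homogeneous of some degree $n$, such that $kr$ is a Yetter--Drinfeld submodule which centralizes $V$ and
\[\theta_{kr}=\theta_V^n=-1\neq1.\]
\end{defi}

\begin{prop}[rank one]\label{one}
If $R$ has rank one and $R\neq\B(V)$, then $G$ is non-abelian and $R$ has an odd relation.
\end{prop}
\begin{proof}
Let $n$ be the least degree in which $\pi$ is not injective, and let $Y$ be a simple submodule of the kernel in this degree. By Lemmas \ref{div} and \ref{twist}, the algebra $\B(V\oplus Y)$ is non-modular and $\theta_Y=\theta_V^n\neq1$. If $G$ were abelian, then $V$ would be one-dimensional and $n$ would be the order of $\theta_V$. So $G$ is non-abelian.

Suppose that $Y$ does not centralize $V$. We apply Theorem \ref{two} to $V$ and $Y$. The group $G$ is generated by one conjugacy class, so its abelianization is cyclic. A nilpotent group with cyclic abelianization is cyclic, so we are in case $(\Gamma_3)$ or $(T)$. As $\supp V$ is not commutative, we have $V=M$ and $Y=N$. Thus $\theta_V=-1$.

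In case $(\Gamma_3)$ the algebra $\B(V)$ is quadratic, so $n=2$ and $\theta_Y=1$. In case $(T)$ the scalar $\theta_Y=(-1)^n$ would have order six. Both are impossible.

Therefore $Y$ centralizes $V$. By Lemma \ref{cent} we have $Y=kr$ and $\theta_Y^2=1$, so $r$ is an odd relation.
\end{proof}

Before turning to rank two we transfer Theorem \ref{zero} to our field.

\begin{lemma}\label{lift}
Theorem \ref{zero} holds over $k$ if $\B(W)$ is non-modular.
\end{lemma}
\begin{proof}
Choose an embedding of the group of roots of unity of $k$ into $\mathbb{C}^*$. Composing the $\chi_i$ with it gives a complex Yetter--Drinfeld module $\widetilde W$.

Every iterated reflection of $W$ has a Nichols algebra of dimension $\dim\B(W)$. By Lemma \ref{div} it therefore has $q_{ii}\neq1$ for all $i$. Thus \eqref{m} applies at every step, and shows inductively that reflecting commutes with passing from $W$ to $\widetilde W$. So $W$ and $\widetilde W$ have the same Cartan graph, and this graph is finite.

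A Nichols algebra of a semisimple module is finite-dimensional if and only if all iterated reflections exist, the Cartan graph is finite, and all simple summands of the iterated reflections have finite-dimensional Nichols algebras; see \cite{H} and \cite[Section 14.5]{HS2}. All $q_{ii}$ occurring for $\widetilde W$ are roots of unity different from $1$. Hence $\dim\B(\widetilde W)<\infty$, and Theorem \ref{zero} applies to $\widetilde W$.
\end{proof}

\begin{theo}[Serre relations]\label{serre}
Suppose that $R$ has rank two and that the subalgebra generated by $V_1$ is $\B(V_1)$. Then $\pi$ is injective in all degrees $(j,1)$.
\end{theo}
\begin{proof}
Suppose not. Take $j\ge1$ minimal and a simple submodule $Y$ of the kernel in degree $(j,1)$. The reduced coproduct of $Y$ involves only degrees $(j',0)$ and degrees $(j',1)$ with $j'<j$, in which $\pi$ is injective. So $Y$ is primitive.

In particular $Y$ is coinvariant under the projection onto $\B(V_1)$. The coinvariants are generated by $(\ad\B(V_1))V_2$, as in \cite[Proposition 3.6]{AHS}, so $Y\subset(\ad V_1)^jV_2$. Put $W=V_1\oplus V_2\oplus Y$ and $O_i=\supp V_i$. By Lemmas \ref{div} and \ref{twist}, the algebra $\B(W)$ is non-modular and
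\begin{equation}\label{th}
\theta_Y=\theta_{V_1}^j\theta_{V_2}\neq1.
\end{equation}
Every element of $\supp Y$ has the form $a_1\cdots a_jb$ with $a_t\in O_1$ and $b\in O_2$.

\smallskip
{\em Suppose that $G$ is abelian.} Write $V_i=kx_i$. Then $Y$ is spanned by $(\ad x_1)^jx_2$ and $j=m_{12}+1$. If $e$ is the order of $q_{11}$, then $x_1^e=0$ in $R$, so $j<e$. Thus $q_{11}^{m_{12}+1}\neq1$. But $Y$ has degree $g_1^{j}g_2$ and character $\chi_1^j\chi_2$. This contradicts Lemma \ref{lift} for $W$.

\smallskip
{\em Suppose that $G$ is non-abelian and $V_1$ centralizes $V_2$.} Then $\pi$ vanishes on $(\ad V_1)V_2$, so $j=1$. The groups $\langle O_1\rangle$ and $\langle O_2\rangle$ commute, and so one of them, say $\langle O_i\rangle$, is non-abelian. Moreover $O_i$ is a single conjugacy class of $\langle O_i\rangle$, with at least three elements.

Choose $ab\in\supp Y$ with $a\in O_i$ and $b$ in the other class, and put $L=\langle O_i,b\rangle$. The element $b$ is central in $L$. Over $L$, the modules $V_i$ and $Y$ contain simple submodules with supports $O_i$ and $O_ib$. These supports generate $L$ and do not commute, and both submodules have dimension at least three. This contradicts Lemma \ref{div} and Theorem \ref{two}.

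\smallskip
In the remaining cases Theorem \ref{two} applies to the pair $\{V_1,V_2\}=\{M,N\}$.

\smallskip
{\em Case $(\Gamma_2)$.} We have $j\le2$, and \eqref{th} excludes $j=1$. If $j=2$, then $(\ad V_1)Y=0$ because $\B(V_1)$ has top degree $2$. So $Y$ centralizes $V_1$, and $a_1a_2b$ commutes with $O_1$. As $O_1$ is commutative, $b$ commutes with $O_1$, and hence so does its conjugacy class $O_2$. Since $O_2$ is also commutative, $G$ is abelian, a contradiction.

\smallskip
{\em Cases $(\Gamma_4)$ and $(T)$.} Here $\dim M=4$, so the graph of $W$ is disconnected by Theorem \ref{three}. Thus $Y$ centralizes $V$. By Lemma \ref{cent} the element $a_1\cdots a_jb$ is central and $\theta_Y^2=1$.

In case $(\Gamma_4)$ it follows that the abelianization of $G/Z(G)$ is generated by the image of $a_1$. By nilpotency $G/Z(G)$ is cyclic, so $G$ is abelian, a contradiction.

In case $(T)$ the support of $N$ is central and that of $M$ is not, so $V_1=M$ and $V_2=N$. Then \eqref{th} gives $\theta_Y^2=\theta_N^2\neq1$, again a contradiction.

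\smallskip
{\em Case $(\Gamma_3)$.} We first note that $Y$ is one-dimensional and centralizes $M$. If the graph of $W$ is disconnected, this follows from Lemma \ref{cent}. Otherwise $M$ is an end of the path by Theorem \ref{three}, its neighbour is $N$, and $Y$ is the other end.

In particular $a_1\cdots a_jb$ is central. Taking signs in $S_3$ shows that $V_1=M$, $V_2=N$ and $j$ is even. So $j\in\{2,4\}$, and $\theta_Y=\theta_N$ by \eqref{th}. Put $X=\B(M)(j)$. Then $Y$ is a subquotient of $X\otimes N$.

Let $j=2$. The Sylow $p$-subgroup of $G$ is central, so it acts trivially on the simple modules $M$ and $N$. By Maschke's argument $X\otimes N$ is semisimple. Hence $Y$ is a quotient of $X\otimes N$, and $N$ embeds in $X^*\otimes Y$. As $Y$ centralizes $X^*$, we get $\theta_N=\omega\theta_Y$ for an eigenvalue $\omega$ of the twist of $X$.

On $M\otimes M$ the twist is $c^2$. The map $-c$ permutes the basis $x_a\otimes x_b$ with orbits of length one and three, and $X$ is the quotient of $M\otimes M$ by the fixed vectors of $-c$. So $\omega$ is a primitive cube root of unity. This contradicts $\theta_Y=\theta_N$.

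Let $j=4$. Then $\dim X=1$, so $X\otimes N$ is simple and isomorphic to $Y$. Hence $\dim N=1$. The elements of $\supp M$ act on $M$ as signed permutations of order two, so they act on $X$ by $\pm1$. The element of $\supp X$ is central and is a product of elements of $\supp M$. It therefore acts on $M$ as a signed permutation which is a scalar. Thus $c^2=\pm\id$ on $M\otimes X$. On $M\otimes N$ the map $c^2$ is a primitive sixth root of unity. Hence $Y\cong X\otimes N$ does not centralize $M$, which is the final contradiction.
\end{proof}

\section{Pre-Nichols algebras of arbitrary rank}

In this section we reduce the general case to rank one and deduce our results on pointed Hopf algebras. We begin by reflecting pre-Nichols algebras.

\begin{defi}
A finite-dimensional reduced pre-Nichols algebra $R$ is {\rm reflectable} if each $V_i$ generates $\B(V_i)$ in $R$, and $\pi$ is injective on $(\ad\B(V_i))V_j$ for all $i\neq j$.
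\end{defi}

We consider $\Z^l$-gradings in which the degrees $\beta_1,\dots,\beta_l$ of $V_1,\dots,V_l$ form a basis of $\Z^l$. We write $\mathcal H_R(t)$ for the corresponding Hilbert series.

\begin{lemma}\label{refl}
Let $R$ be reflectable, fix $i$, and let $h_i\ge1$ be the top degree of $\B(V_i)$. There is a reduced pre-Nichols algebra $R'$ of the reflection $V'$ of $V$ at $i$ with
\[\mathcal H_{R'}(t)=t^{-h_i\beta_i}\,\mathcal H_R(t).\]
If $R=\B(V)$, then $R'=\B(V')$.
\end{lemma}
\begin{proof}
The grading gives a Hopf projection $R\to\B(V_i)$. Thus $R=K\#\B(V_i)$, where $K$ is a Hopf algebra in the category of Yetter--Drinfeld modules over $\B(V_i)\#kG$.

Let $Z=\bigoplus_{j\neq i}(\ad\B(V_i))V_j\subset K$. The subalgebra generated by $Z$ is stable under $\ad\B(V_i)$. Its product with $\B(V_i)$ is therefore a subalgebra of $R$ containing $V$, and so $Z$ generates $K$. By hypothesis $\pi$ induces an isomorphism $Z\cong Z_0$ of Yetter--Drinfeld modules over $\B(V_i)\#kG$.

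Put $R'=\Omega(K)\#\B(V_i^*)$. This is a $\Z^l$-graded Hopf algebra in $\YD_G$. As $\Omega$ is monoidal, $\Omega(K)$ is generated by $\Omega(Z)\cong\Omega(Z_0)$. By Theorem \ref{omega}, $R'$ is generated by $V'$.

The summands of $V'$ have degree $-\beta_i$ and degrees of the form $\beta_j+m\beta_i$ for $j\neq i$. These again form a basis of $\Z^l$. In this basis $R'$ is $\N^l$-graded and connected, so it is a pre-Nichols algebra of $V'$. The subgroup generated by $\supp V'$ is normal and meets every $\supp V_j$, so it is $G$.

Finally, $\Omega(K)$ has the same Hilbert series as $K$. By Poincar\'e duality, the Hilbert series of $\B(V_i^*)$ is $t^{-h_i\beta_i}$ times that of $\B(V_i)$. The last statement is part of Theorem \ref{omega}.
\end{proof}

\begin{prop}\label{top}
Suppose that $R$ and all its iterated reflections are reflectable. Then $R=\B(V)$.
\end{prop}
\begin{proof}
Start with the standard grading, and write $|\gamma|$ for the sum of the coordinates of $\gamma\in\Z^l$. Let $d$ be the top degree of $R$. For a finite sequence $s$ of indices let $R^s$ be the corresponding iterated reflection, and let $\beta_1^s,\dots,\beta_l^s$ be the degrees of its generating summands.

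By Lemma \ref{refl} we have $\mathcal H_{R^s}(t)=t^{-\mu_s}\mathcal H_R(t)$ for some $\mu_s\in\Z^l$. Appending $i$ to $s$ adds a positive multiple of $\beta_i^s$ to $\mu_s$. The vectors $\mu_s$ depend only on $V$ and $s$.

As $R^s$ has a non-zero component of degree $0$, the algebra $R$ has one of degree $\mu_s$. So $|\mu_s|\le d$. Choose $s$ with $|\mu_s|$ maximal. Then $|\beta_i^s|\le0$ for all $i$, and therefore every degree $\gamma$ occurring in $R^s$ satisfies $|\gamma|\le0$. This gives $d-|\mu_s|\le0$.

We have shown that $d=\max_s|\mu_s|$. The same argument applies to $\B(V)$, with the same vectors $\mu_s$. Hence $R$ and $\B(V)$ have the same top degree, and $\pi$ is bijective.
\end{proof}

We can now prove the reduction theorem.

\begin{theo}\label{main}
Let $V\in\YD_G$ and let $R\neq\B(V)$ be a non-modular pre-Nichols algebra of $V$. Then there are a non-abelian subgroup $L\le G$ and a reduced pre-Nichols algebra $R_0$ of rank one over $L$ such that $\dim R_0$ divides $\dim R$ and $R_0$ has an odd relation.
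\end{theo}
\begin{proof}
Consider all pre-Nichols algebras over subgroups of $G$ which are not Nichols algebras and whose dimension divides $\dim R$. Let $R_0$ be one of least dimension. By Lemma \ref{red} we may assume that $R_0$ is reduced, of rank $l$ say. By Proposition \ref{one} it is enough to show that $l=1$.

Suppose that $l\ge2$. We claim that every reduced pre-Nichols algebra $Q$ of rank $l$ and dimension $\dim R_0$, over a subgroup of $G$, is reflectable. Any proper subset of the $l$ simple summands generates a proper subalgebra of $Q$, which is a pre-Nichols algebra. Its dimension divides $\dim Q$ by Lemma \ref{div}, so it is a Nichols algebra by minimality. This proves the claim for $l\ge3$. For $l=2$ it shows that both summands generate Nichols algebras, and the claim follows from Theorem \ref{serre}, applied in both orders.

Reflections preserve rank and dimension. Hence $R_0$ and all its iterated reflections are reflectable. By Proposition \ref{top}, $R_0$ is a Nichols algebra, a contradiction.
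\end{proof}

An odd relation restricts both the dimension and the group. This gives the following answers to Xiong's question.

\begin{cor}\label{cases}
Let $R$ be a non-modular pre-Nichols algebra of $V\in\YD_G$. Then $R=\B(V)$ in each of the following cases.
\begin{enumerate}
\item The dimension of $R$ is not divisible by $4$. This is automatic if $p=2$.
\item The group $G$ has a nilpotent normal subgroup of odd order whose index is a power of $2$.
\item Every non-abelian subgroup of $G$ which is generated by one of its own conjugacy classes has a centre of odd order.
\end{enumerate}
\end{cor}
\begin{proof}
Suppose that $R\neq\B(V)$, and take $L$ and $R_0$ as in Theorem \ref{main}. Put $M=R_0(1)$ and let $r\in R_0(n)$ be an odd relation. Then $p\ne2$, and $L$ is generated by the conjugacy class $\supp M$. Let $z\in Z(L)$ and $\chi$ be the group degree and the character of $r$. We have $\chi(z)=-1$ and $\theta_M^n=-1$.

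(1) The order of $\theta_M$ is even, and it divides $\dim\B(M)$ by Lemma \ref{div}. As $kr$ centralizes $M$ and $\dim\B(kr)=2$, we get $\dim\B(M\oplus kr)=2\dim\B(M)$. This multiple of $4$ divides $\dim R_0$, and hence $\dim R$.

(2) The hypothesis passes to $L$. Let $K$ be the normal $2$-complement of $L$, fix $a\in\supp M$, and let $a_2$ and $z_2$ be the $2$-parts of $a$ and $z$. The $2$-group $L/K$ is generated by one conjugacy class, so it is cyclic and generated by $aK$. Hence $P=\langle a_2\rangle$ is a Sylow $2$-subgroup of $L$. The central $2$-element $z_2$ lies in $P$. As $z$ is a product of $n$ conjugates of $a$, we have $z_2=a_2^n$.

Put $\mu=\chi(a)$, so that $\mu^n=\chi(z)=-1$. Since $kr$ centralizes $M$, the element $z$ acts on $M$ by $\mu^{-1}$. So $z_2$ acts on $M_a$ by the $2$-part of $\mu^{-1}$. On the other hand $a_2^n$ acts on $M_a$ by the $2$-part of $\theta_M^n$, which is $-1$. So the $2$-part of $\mu$ is $-1$, and $\mu^n=-1$ forces $n$ to be odd.

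Therefore $P=\langle z_2\rangle$ is central and $L=K\times P$ is nilpotent. As its abelianization is cyclic, $L$ is cyclic. This is a contradiction.

(3) As $\chi(z)=-1\ne1$, the central element $z$ has even order.
\end{proof}

\begin{exa}
Condition (2) holds for all nilpotent groups, in particular for all abelian groups and all $2$-groups. It also holds for dihedral and dicyclic groups. Condition (3) holds for all groups of odd order.

Condition (3) also holds for every subgroup of $PGL_2(q)$, for instance for $S_4$ and $S_5$. Indeed, by Dickson's list, the only non-abelian subgroups of $PGL_2(q)$ with non-trivial centre are dihedral of order divisible by $4$, and these do not have cyclic abelianization.
\end{exa}

Finally we return to pointed Hopf algebras.

\begin{theo}
Let $H$ be a finite-dimensional pointed Hopf algebra over $k$ with $G=G(H)$, and suppose that $p$ does not divide $\dim H/|G|$. Then $H$ is generated by its group-like and skew primitive elements if $p=2$, if $4$ does not divide $\dim H/|G|$, or if $G$ satisfies condition (2) or (3) of Corollary \ref{cases}.
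\end{theo}
\begin{proof}
For the coradical filtration write $\gr H=Q\#kG$. Then $Q$ is a connected graded Hopf algebra in $\YD_G$ with $P(Q)=Q(1)$ and $\dim Q=\dim H/|G|$. Its graded dual $R=Q^*$ is generated in degree one \cite[Lemma 2.4]{AS}, so it is a non-modular pre-Nichols algebra. By Corollary \ref{cases} it is a Nichols algebra, that is, $P(R)=R(1)$.

By the same lemma $Q$ is generated by $Q(1)$. Hence $H$ is generated by the first term $H_1$ of its coradical filtration. This term is spanned by group-like and skew primitive elements, by the Taft--Wilson theorem.
\end{proof}

\end{document}
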